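\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\sa}{\langle}
\newcommand{\da}{\rangle}
\newcommand{\E}{\mathcal E}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[A short proof of the sharp order of vanishing]{A short proof of the sharp order of vanishing for parabolic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp bound of Arya, Banerjee and Garofalo on the space-like vanishing order of solutions to parabolic equations with variable coefficients. Two additional space variables move the drift and the potential into the principal part. The doubling property for the new equation is then derived from two linear differential inequalities. The only result used without proof is classical interior regularity.
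\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A basic question in quantitative unique continuation is how the size of the coefficients of an equation limits the order to which a solution can vanish. Donnelly and Fefferman \cite{DF} proved that a Laplace eigenfunction with eigenvalue $\lambda$ on a compact manifold vanishes to order at most $C\sqrt\lambda$, and spherical harmonics show that this cannot be improved. For elliptic equations with a $C^1$ potential $V$ and a $C^1$ drift $b$, the corresponding bound is $C(1+\|V\|_{C^1}^{1/2}+\|b\|_{C^1})$, see \cite{Bk,BC,Zhu1}.

This note concerns the same question on a fixed time slice for the backward parabolic equation
\begin{equation}\label{meq}
u_t+\dv(A(x,t)\n u)+\sa b(x,t),\n u\da+V(x,t)u=0 .
\end{equation}
We write $B_r(x)\subset\R^n$ for the open ball, $B_r=B_r(0)$ and $Q_r=B_r\times[0,r^2]$. All functions are real-valued. The matrix $A=[a_{ij}]$ is symmetric and, for some $\Lambda\ge1$ and $M\ge0$, it satisfies in $Q_4$
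\begin{gather}
\Lambda^{-1}|\xi|^2\le\sa A(x,t)\xi,\xi\da\le\Lambda|\xi|^2,\qquad \xi\in\R^n,\label{ell}\\
|a_{ij}(x,t)-a_{ij}(x',t')|\le M\big(|x-x'|+|t-t'|^{1/2}\big).\label{lip}
\end{gather}
The lower-order terms are measured by
\[
\|V\|_{1,1/2}=\|V\|_{L^\infty(Q_4)}+\|\n_xV\|_{L^\infty(Q_4)}+\sup_{(x,t),(x,t')\in Q_4}\frac{|V(x,t)-V(x,t')|}{|t-t'|^{1/2}}
\]
and $\|b\|_{1,1/2}=\max_i\|b_i\|_{1,1/2}$. We set
\[
\mu=\|V\|_{1,1/2}^{1/2}+\|b\|_{1,1/2}+1,\qquad
\Theta=\frac{\int_{Q_4}u^2\,dxdt}{\int_{B_1}u^2(x,0)\,dx},
\]
and call a constant \emph{universal} if it depends only on $n$, $\Lambda$ and $M$. Our aim is to give a simpler proof of the following result of Arya, Banerjee and Garofalo \cite[Theorem 1.1]{ABG}.

\begin{thrm}[Space-like vanishing order]\label{main}
Assume \eqref{ell}, \eqref{lip} and $\mu<\infty$. There is a universal $N>0$ with the following property. If $u$ solves \eqref{meq} in $Q_4$ and $u(\cdot,0)\not\equiv0$ in $B_1$, then for $0<r\le1/2$
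\begin{equation}\label{df}
\int_{B_r}u^2(x,0)\,dx\ge r^{\mathcal K},\qquad
\mathcal K=\frac1{\int_{B_1}u^2(x,0)\,dx}+N\log(N\Theta)+N\mu .
\end{equation}
Moreover, for the same values of $r$,
\begin{equation}\label{dub}
\int_{B_{2r}}u^2(x,0)\,dx\le e^{N\log(N\Theta)+N\mu}\int_{B_r}u^2(x,0)\,dx .
\end{equation}
\end{thrm}

For bounded $b$ and $V$, with unspecified dependence on their size, the space-like doubling property is due to Escauriaza, Fern\'andez and Vessella \cite{EFV}. They treat the heat operator with the frequency function of Poon \cite{Po}, and time-dependent leading coefficients with the Carleman estimates of \cite{EF,F}. Arya and Banerjee \cite{AB} obtained the sharp dependence on $V$ when $b=0$, and the drift was included in \cite{ABG}. Both papers prove the Carleman estimate anew, keeping the lower-order terms in every integration by parts. They combine it with a monotonicity lemma based on Gaussian bounds for the fundamental solution, and conclude by the arguments of \cite{EFV}. The recent extension to H\"older potentials in \cite{BG} builds on the same estimates.

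The proof given here needs neither a Carleman estimate nor the fundamental solution. It has two ingredients.
\begin{itemize}
\item[1)] If $k$ is a suitable multiple of $\mu$, then $u(x,t)e^{ky}\cos(kz)$ solves an equation in $n+2$ space variables all of whose structural constants are universal (Lemma \ref{lift}). This costs a factor $e^{Nk}$ in $\Theta$, which accounts for the term $N\mu$ in \eqref{df}.
\item[2)] For such an equation, doubling follows from two linear differential inequalities for the Gaussian height and energy (Lemma \ref{key}). Differentiating the energy produces a square which is usually discarded. We keep it, and it absorbs the errors caused by the dependence of $A$ on both $x$ and $t$.
\end{itemize}
The first ingredient reduces Theorem \ref{main} to the doubling theorem of \cite{EFV}. The second gives a short proof of that theorem, so no unique continuation result is assumed.

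Several of the tools have a long history. Multiplying an eigenfunction by $e^{\sqrt\lambda y}$ is a classical device (compare \cite{Lin}), and it is used in \cite[Section 5]{ABG} for a constant potential. Repeated liftings that remove a large parameter from an elliptic problem appear in work on nodal sets, see \cite{Zhu2,LZ}. The splitting of a conjugated operator into symmetric and antisymmetric parts belongs to the method of logarithmic convexity \cite{AN,EKPV,Ph}, and the Hermite operator is used in parabolic unique continuation in \cite{KT,CK}. The shift of the Gaussian in time, the passage from a frequency bound to doubling, and the final chain of balls follow \cite{EFV}. Our function $\beta$ in \eqref{beta} plays the role of the modified time weight of \cite{EF}.

Section \ref{s:n} contains the notation and two elementary lemmas on the Hermite operator. In Section \ref{s:d} we prove the doubling inequality for bounded lower-order terms, and in Section \ref{s:main} we deduce Theorem \ref{main}. The letter $N$ denotes universal constants and $C$ denotes constants depending only on $n$. Both may change from one occurrence to the next.

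\section{Preliminary results}\label{s:n}

The operators $\n$, $\n^2$ and $\dv$ act on the space variables. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and the norm of $L^2(\R^n)$, and integrals without a domain are taken over $\R^n$. The symbol $O(a)$ stands for a quantity bounded in absolute value by $Ca$.

Solutions are understood in the weak sense. We recall their interior regularity, see \cite[Chapters III and IV]{LSU}. Since the equation is backward, $B_4\times\{0\}$ is not part of the parabolic boundary of $Q_4$.

\begin{lemma}\label{reg}
Assume \eqref{ell}, \eqref{lip} and $|b|,|V|\le M$, and let $u\in L^2(Q_4)$ solve \eqref{meq} in $Q_4$. Then $u$ and $\n u$ are continuous in $Q_3$, $u_t$ and $\n^2u$ belong to $L^2(Q_3)$, and
\[
\sup_{Q_3}\,(|u|+|\n u|)\le N\|u\|_{L^2(Q_4)}.
\]
\end{lemma}

A change of scale will reduce matters to the case
\begin{equation}\label{small}
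A(0,0)=I,\qquad \text{\eqref{lip} holds in $B_3\times[0,1]$ with $\eta$ in place of $M$},
\end{equation}
where $\eta\in(0,1)$ is a small constant depending only on $n$. We assume \eqref{small} in the rest of this section, and put $A_0(x)=A(x,0)$. Let $0\le t\le1$, $0<\tau\le1$, and let $v\in H^2(\R^n)$ have compact support in $B_3$. We define
\[
S_Av=-\tau\dv(A\n v)+\frac{q_A}{\tau}v,\qquad q_A=\frac{2|x|^2-\sa Ax,x\da}{16},
\]
and abbreviate $S=S_{A_0}$, $q=q_{A_0}$. These symmetric operators are perturbations of the Hermite operator $S_I=-\tau\Delta+|x|^2/(16\tau)$. We also use the pointwise quantities
\[
\E=\tau|\n v|^2+\frac{|x|^2}{16\tau}v^2,\qquad
[v]=\tau|\n^2v|+(\sqrt\tau+|x|)|\n v|+\Big(1+\frac{|x|^2}\tau\Big)|v| .
\]
Since $A-I=O(\eta)$, we have
\begin{equation}\label{forms}
(Sv,v)=(1+O(\eta))\int\E,\qquad (S_Av,v)=(1+O(\eta))\int\E .
\end{equation}
In particular, we may assume that $\int\E\le2(Sv,v)$.

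\begin{lemma}\label{herm}
One has $\frac n4\|v\|^2\le\int\E$. If $\eta$ is small enough, then also $\|[v]\|\le C\|Sv\|$.
\end{lemma}

\begin{proof}
Expanding the squares and integrating by parts, we find
\begin{align*}
\tau\Big\|\n v+\frac{x}{4\tau}v\Big\|^2&=\int\E-\frac n4\|v\|^2,\\
\|S_Iv\|^2+\frac n8\|v\|^2&=\tau^2\|\n^2v\|^2+\frac18\big\||x|\n v\big\|^2+\frac1{256\tau^2}\big\||x|^2v\big\|^2 .
\end{align*}
The first identity proves the first claim. As $\int\E\le\|S_Iv\|\|v\|$, it also gives $\|v\|+\sqrt\tau\|\n v\|\le C\|S_Iv\|$. The second identity then yields $\|[v]\|\le C\|S_Iv\|$. Finally $|Sv-S_Iv|\le C\eta[v]$, and this error is absorbed when $\eta$ is small.
\end{proof}

The next lemma is an identity of Rellich type. We set
\[
X=\tfrac12A_0(x)x,\qquad Kv=\sa X,\n v\da+\tfrac n4v .
\]

\begin{lemma}\label{rell}
One has $2(Kv,v)=O(\eta)\int|x|v^2$, and
\[
2(Kv,Sv)=\int\Big(\tau\sa A_0\n v,\n v\da-\frac q\tau v^2\Big)+O(\eta)\int|x|\E .
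\]
\end{lemma}

\begin{proof}
By \eqref{small}, $\p_iX_k=\frac12\delta_{ik}+O(\eta|x|)$ and $\sa X,\n q\da=q+O(\eta|x|^3)$. The first claim follows from $2(Kv,v)=\int(\frac n2-\dv X)v^2$. Next, with $a_{ij}=a_{ij}(x,0)$ and summation over repeated indices, integration by parts gives
\begin{align*}
-2\int\sa X,\n v\da\dv(A_0\n v)&=\int\big(2a_{ij}\,\p_iX_k\,\p_jv\,\p_kv-\p_k(X_ka_{ij})\,\p_iv\,\p_jv\big)\\
&=\Big(1-\frac n2\Big)\int\sa A_0\n v,\n v\da+O(\eta)\int|x||\n v|^2,\\
2\int\sa X,\n v\da\,qv&=-\int\dv(qX)v^2=-\Big(1+\frac n2\Big)\int qv^2+O(\eta)\int|x|^3v^2 .
\end{align*}
We multiply these identities by $\tau$ and $1/\tau$ respectively, and add them to $\frac n2(Sv,v)$.
\end{proof}

\section{A doubling inequality for bounded lower-order terms}\label{s:d}

In this section we prove the following version of \cite[Theorem 2(1)]{EFV}.

\begin{thrm}\label{doub}
Let $u$ be as in Lemma \ref{reg}, and suppose that $\int_{Q_4}u^2\,dxdt\le e^\gamma\int_{B_2}u^2(x,0)\,dx$ for some $\gamma\ge1$. Then, with a universal $N$,
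\[
\int_{B_{2r}}u^2(x,0)\,dx\le e^{N\gamma}\int_{B_r}u^2(x,0)\,dx,\qquad 0<r\le1 .
\]
\end{thrm}

We first study a localised solution. In the next two lemmas $A$ satisfies \eqref{small}. The function $w$ and its derivatives $w_t$, $\n w$, $\n^2w$ belong to $L^2(\R^n\times(0,1))$, the supports of $w(\cdot,t)$ lie in a fixed compact subset of $B_3$, and
\begin{equation}\label{w}
\|w(\cdot,t)\|\le1,\qquad |w_t+\dv(A\n w)|\le\eta\big(|w|+|\n w|+\mathbf 1_{B_3\setminus B_2}\big).
\end{equation}
Fix $\alpha\ge1$ and let $T=1/(12\alpha)$. Given a shift $s\in(0,2T)$, we use $\tau=t+s\in[s,2T]$ as the time variable, and define
\[
v=we^{-|x|^2/(8\tau)},\qquad H(\tau)=\|v\|^2,\qquad D(\tau)=(Sv,v).
\]
The functions $H$ and $D$ are absolutely continuous, as one sees by mollifying in $t$. We compare the frequency $D/H$ with a decreasing threshold $\beta$, and we measure the error due to the localisation by a function $g$:
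\begin{equation}\label{beta}
\beta=\alpha(2-\sqrt{\alpha\tau})\in[\alpha,2\alpha],\qquad J=D-\beta H,\qquad g=e^{-1/\tau}.
\end{equation}

\begin{lemma}\label{key}
If $\eta=\eta(n)$ is small enough, then almost everywhere in $[s,2T]$
\[
\tau H'\ge D-g,\qquad \tau J'\ge2\beta J-g .
\]
\end{lemma}

\begin{proof}
Let $h=\tau e^{-|x|^2/(8\tau)}(w_t+\dv(A\n w))$. Substituting $w=ve^{|x|^2/(8\tau)}$, we obtain
\begin{equation}\label{conj}
\tau v_t+\tfrac12\sa Ax,\n v\da+\tfrac14\dv(Ax)\,v=S_Av+h .
\end{equation}
We have $e^{-|x|^2/(8\tau)}\n w=\n v+xv/(4\tau)$, and $e^{-|x|^2/(4\tau)}\le g$ outside $B_2$. Hence \eqref{w}, \eqref{forms} and Lemma \ref{herm} give
\begin{equation}\label{h}
H\le CD,\qquad \|h\|^2\le C\eta^2(\tau D+g).
\end{equation}
The second and third terms in \eqref{conj} form an antisymmetric operator. Taking the inner product with $2v$, we thus find the first inequality:
\[
\tau H'=2(S_Av,v)+2(h,v)\ge(2-C\eta)D-C\eta(D+g)\ge D-g .
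\]

For the second one, we freeze the coefficients at $t=0$ and write \eqref{conj} as $\tau v_t+Kv=Sv+F$, where
\[
F=h+(S_A-S)v-\tfrac12\sa(A-A_0)x,\n v\da-\tfrac14(\dv(Ax)-n)v .
\]
By Lemma \ref{rell},
\begin{align*}
\tau H'&=2(\tau v_t,v)=2(Sv+F,v)+O(\eta)\int|x|v^2,\\
\tau D'&=2(\tau v_t,Sv)+\int\Big(\tau\sa A_0\n v,\n v\da-\frac q\tau v^2\Big)=2(Sv+F,Sv)+O(\eta)\int|x|\E .
\end{align*}
Put $R=Sv-\beta v$ and $\ve=\sqrt{\tau/\alpha}$, and note that $\tau\le\ve\le1$. Since $(Sv,R)=\|R\|^2+\beta J$ and $-\tau\beta'=\frac12\ve\alpha^2$, we obtain
\begin{equation}\label{J}
\begin{split}
\tau J'-2\beta J&=2\|R\|^2+2(F,R)+\tfrac12\ve\alpha^2H+O(\eta)\int|x|(\E+\beta v^2)\\
&\ge\|R\|^2+\tfrac12\ve\alpha^2H-\|F\|^2-C\eta\int|x|(\E+\beta v^2).
\end{split}
\end{equation}
We compare each term with $\ve m^2$, where $m=\|R\|+\beta\|v\|$. From $m^2\le2\|R\|^2+8\alpha^2H$ we get
\[
\|R\|^2+\tfrac12\ve\alpha^2H\ge\tfrac1{16}\ve m^2 .
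\]
Since $\|Sv\|\le m$ and $\|v\|\le m/\alpha$, we have $D\le m^2/\alpha$ and, by Lemma \ref{herm}, $\|[v]\|\le Cm$. Next, \eqref{small} and $t\le\tau$ imply
\[
|A-A_0|\le C\eta\sqrt\tau,\qquad |\n A|+|\n A_0|\le C\eta,\qquad |\dv(Ax)-n|\le C\eta(|x|+\sqrt\tau).
\]
Therefore $|F-h|\le C\eta\sqrt\tau\,[v]$, and \eqref{h} gives
\[
\|F\|^2\le C\eta^2(\tau m^2+g)\le C\eta(\ve m^2+g).
\]
Finally, the pointwise bound $|x|(\E+\beta v^2)\le C\sqrt{\tau\E}\,([v]+\beta|v|)$ and the Cauchy--Schwarz inequality give
\[
\int|x|(\E+\beta v^2)\le C\sqrt{\tau D}\;m\le C\ve m^2 .
\]
Inserting these estimates in \eqref{J}, we conclude that $\tau J'-2\beta J\ge(\frac1{16}-C\eta)\ve m^2-C\eta g\ge-g$ for small $\eta$.
\end{proof}

From now on $\eta$ is fixed. By Lemma \ref{key}, a frequency that is large at $t=0$ stays large, up to the error $g$. We show that this forces $w(\cdot,0)$ to be exponentially small near the origin.

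\begin{lemma}\label{loc}
If $\int_{B_{1/4}}w^2(x,0)\,dx>2e^{-\alpha/7}$, then for all $0<r\le1$ and $L\ge1$
\[
\int_{B_{Lr}}w^2(x,0)\,dx\le2e^{32L^2\alpha}\int_{B_r}w^2(x,0)\,dx .
\]
\end{lemma}

\begin{proof}
For $\tau\le2T$ we have $\tau g'=g/\tau\ge6\alpha g$. Thus Lemma \ref{key} gives, for every shift,
\begin{equation}\label{ode}
\tau(H+g)'\ge D+5\alpha g\ge0,\qquad \tau(J+g)'\ge2\beta(J+g).
\end{equation}
We claim that
\begin{equation}\label{freq}
D(s)\le2\alpha H(s)\qquad\text{for every shift } s\in(0,T).
\end{equation}
Suppose that this fails for some $s$. Then $J(s)>0$, and the second inequality in \eqref{ode} implies $J+g\ge0$ on $[s,2T]$. Hence $D\ge\alpha H-g$ there, and the first inequality yields $\tau(H+g)'\ge\alpha(H+g)$. We integrate from $T$ to $2T$ and use $H+g\le2$, obtaining
\[
\int w^2(x,T-s)\,e^{-|x|^2/(4T)}\,dx=H(T)\le2^{1-\alpha}.
\]
By the Cauchy--Schwarz inequality and $\|w\|\le1$, it follows that
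\[
\int w^2(x,T-s)\,e^{-|x|^2/(8T)}\,dx\le2^{(1-\alpha)/2}.
\]
Now we change the shift from $s$ to $T+s$. The last integral is then $H(2T)$, and $H+g$ is nondecreasing on $[T+s,2T]$ by \eqref{ode}. Consequently,
\[
e^{-3\alpha/16}\int_{B_{1/4}}w^2(x,0)\,dx\le\int w^2(x,0)\,e^{-\frac{|x|^2}{4(T+s)}}\,dx\le2^{(1-\alpha)/2}+e^{-6\alpha}\le2\cdot2^{-\alpha/2}.
\]
Since $\frac12\log2-\frac3{16}>\frac17$, this contradicts the hypothesis and proves \eqref{freq}.

We apply \eqref{freq} with $s=r^2/(128\alpha)$. At $t=0$ we find
\[
r^2\int_{|x|\ge r}v^2\le16s\int\E\le32sD(s)\le\frac{r^2}2H(s).
\]
Thus $H(s)\le2\int_{B_r}v^2\le2\int_{B_r}w^2(x,0)\,dx$. On the other hand, the definition of $H$ gives $H(s)\ge e^{-32L^2\alpha}\int_{B_{Lr}}w^2(x,0)\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{doub}]
We may assume $\int_{Q_4}u^2=1$, so that $|u|+|\n u|\le N$ in $Q_3$ by Lemma \ref{reg}. Let $\omega(x_0,r)=\int_{B_r(x_0)}u^2(x,0)\,dx$. We first show that there are universal $\rho\in(0,1)$ and $N_1$ such that, for $x_0\in B_2$ and $\sigma\ge1$,
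\begin{equation}\label{step}
\omega(x_0,\rho)\ge e^{-\sigma}\quad\Longrightarrow\quad\omega(x_0,2r)\le e^{N_1\sigma}\omega(x_0,r)\quad\text{for }0<r\le\rho .
\end{equation}
Let $P=A(x_0,0)^{1/2}$ and $0<\delta\le1/(3\sqrt\Lambda)$. In $B_3\times[0,1]$ consider
\[
\hat u(x,t)=u(x_0+\delta Px,\delta^2t),\qquad \hat A(x,t)=P^{-1}A(x_0+\delta Px,\delta^2t)P^{-1}.
\]
For a small universal $\delta$, the matrix $\hat A$ satisfies \eqref{small}, and $|\hat u_t+\dv(\hat A\n\hat u)|\le\eta(|\hat u|+|\n\hat u|)$. Fix $\chi\in C_0^\infty(B_3)$ with $\chi=1$ in $B_2$. Since $|\hat u|+|\n\hat u|\le N$, the function $w=c\chi\hat u$ satisfies \eqref{w}, with the matrix $\hat A$, for a small universal $c\in(0,1)$.

The map $x\mapsto x_0+\delta Px$ has constant Jacobian at most $1$. The preimage of $B_r(x_0)$ contains $B_{r'}$ and is contained in $B_{\Lambda r'}$, where $r'=r/(\delta\sqrt\Lambda)$. If we choose $\rho=\delta/(4\sqrt\Lambda)$, the hypothesis in \eqref{step} gives $\int_{B_{1/4}}w^2(x,0)\,dx\ge c^2e^{-\sigma}$. Lemma \ref{loc} with $\alpha=7(\sigma+\log(3/c^2))$, radius $r'$ and $L=2\Lambda$ now proves \eqref{step}.

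Taking $r=\rho/2$ in \eqref{step}, we see that $\omega(x_0,\rho)\ge e^{-\sigma}$ implies
\[
\omega(x_1,\rho)\ge\omega(x_0,\rho/2)\ge e^{-(N_1+1)\sigma}\qquad\text{whenever }|x_1-x_0|\le\rho/2 .
\]
Since $\omega(0,2)\ge e^{-\gamma}$, covering $B_2$ by a universal number of balls provides $x_0\in B_2$ with $\omega(x_0,\rho)\ge e^{-N\gamma}$. We move from $x_0$ to $0$ along a segment in at most $\lceil4/\rho\rceil$ such steps, and obtain $\omega(0,\rho)\ge e^{-N\gamma}$. For $r\le\rho$ the theorem now follows from \eqref{step}. For $\rho<r\le1$ it follows from $\omega(0,2r)\le N$ and $\omega(0,r)\ge e^{-N\gamma}$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

Let $u$ be as in Theorem \ref{main}, and let $k=2n\Lambda\mu$. For $(x,t)\in Q_4$ and $(y,z)\in\R^2$ we define
\[
U(x,y,z,t)=u(x,t)\,e^{ky}\cos(kz),\qquad
\tilde A=\begin{pmatrix}A&b/(2k)&0\\ b^{\mathsf T}/(2k)&1+V/k^2&0\\0&0&1\end{pmatrix}.
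\]

\begin{lemma}\label{lift}
The matrix $\tilde A$ satisfies \eqref{ell} and \eqref{lip} with constants $2\Lambda$ and $M+1$. With $\dv$ and $\n$ acting on $(x,y,z)$, one has
\[
U_t+\dv(\tilde A\n U)-\frac{\dv_xb}{2k}\,U_y=0,\qquad \Big|\frac{\dv_xb}{2k}\Big|\le1 .
\]
\end{lemma}

\begin{proof}
The functions $b_i/(2k)$ and $V/k^2$ have norm $\|\cdot\|_{1,1/2}$ at most $1/(4n\Lambda)$. This gives \eqref{lip} and the bound on $\dv_xb$. It also shows that $\tilde A$ differs from $\operatorname{diag}(A,1,1)$ by at most $1/(2\Lambda)$ in operator norm, whence \eqref{ell}. Since $U_y=kU$ and $U_{zz}=-k^2U$, the three block rows of $\tilde A$ give, in the sense of distributions,
\[
\dv(\tilde A\n U)=\Big(\dv_x(A\n_xU)+\tfrac12\sa b,\n_xU\da+\frac{\dv_xb}{2k}U_y\Big)+\Big(\tfrac12\sa b,\n_xU\da+(k^2+V)U\Big)-k^2U .
\]
The equation for $U$ now follows from \eqref{meq}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
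We may assume $\Theta<\infty$. Denote by $\tilde B_r$ the ball of radius $r$ about the origin of $\R^{n+2}$, and let
\[
\omega(r)=\int_{B_r}u^2(x,0)\,dx,\qquad\Omega(r)=\int_{\tilde B_r}U^2(x,y,z,0)\,dxdydz .
\]
Since $\log\Theta$ can be negative, we begin by bounding it from below. Let $0\le\zeta\le1$ be a smooth function that equals $1$ on $B_1\times\{0\}$ and vanishes when $|x|\ge2$ or $t\ge1$. Testing \eqref{meq} with $u\zeta^2$, we get
\[
\tfrac12\omega(1)+\Lambda^{-1}\int_{Q_4}\zeta^2|\n u|^2\le N\int_{Q_4}\big(\mu\zeta|u||\n u|+\mu^2u^2\big).
\]
By Young's inequality, $N_0\mu^2\Theta\ge1$ for a universal $N_0\ge1$. Therefore
\begin{equation}\label{l}
\ell:=\log(N_0\Theta)+\mu\ge\mu-2\log\mu\ge\mu/4 .
\end{equation}
In particular, each of $1$, $k$ and $\log\Theta$ is at most $N\ell$.

Next, we have $B_r\times(0,r)^2\subset\tilde B_{2r}$, $\tilde B_r\subset B_r\times(-r,r)^2$, and $\int_0^r\cos^2(kz)\,dz=\frac r2\big(1+\frac{\sin2kr}{2kr}\big)\ge\frac r4$. Hence, for $0<r\le1$,
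\begin{equation}\label{comp}
\frac{r^2}4\,\omega(r)\le\Omega(2r),\qquad\Omega(r)\le4r^2e^{2k}\omega(r).
\end{equation}
In the same way,
\[
\int_{\tilde B_4\times[0,16]}U^2\le64e^{8k}\int_{Q_4}u^2\le256e^{8k}\Theta\,\Omega(2)\le e^{N\ell}\,\Omega(2).
\]
By Lemma \ref{lift}, Theorem \ref{doub} applies to $U$ in dimension $n+2$, with $\gamma=N\ell$ and universal constants. For $0<r\le1/2$ we use it at the radii $r$ and $2r$. Together with \eqref{comp}, this gives
\[
r^2\omega(2r)\le\Omega(4r)\le e^{N\ell}\,\Omega(r)\le4r^2e^{2k+N\ell}\omega(r).
\]
Thus $\omega(2r)\le e^{N_2\ell}\omega(r)$ with a universal $N_2$. Iterating this $j=\lceil\log_2(1/r)\rceil\le3\log(1/r)$ times, we find
\[
\omega(r)\ge\omega(2^{-j})\ge e^{-jN_2\ell}\omega(1)\ge r^{3N_2\ell}\omega(1)\ge r^{3N_2\ell+1/\omega(1)},
\]
where the last step uses $a\ge2^{-1/a}\ge r^{1/a}$ for $a>0$. Finally, let $N=\max\{N_0,3N_2\}$. Since $\ell>0$ by \eqref{l}, we have $3N_2\ell\le N\log(N\Theta)+N\mu$. This proves both \eqref{df} and \eqref{dub}.
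\end{proof}

\end{document}
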